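\documentclass[a4paper]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\s}{\sigma}

\begin{document}
\title{An elementary proof that Airy kernel determinants\\ solve the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cafasso, Claeys, and Ruzza proved by Riemann-Hilbert methods that deformed Airy
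kernel determinants produce solutions of the Korteweg-de Vries (KdV) equation, and
expressed these solutions as integrals of squared wave functions. We give a short proof
of their theorem, based on one linear integral equation. Changing the space and time
variables amounts to an affine change of variable in the weight. A translation of the
weight gives the integral formula, and a dilation centered at the spectral parameter
gives the time evolution of the wave function. The KdV equation then follows by
integrating a linear equation. The proof covers every non-decreasing weight with
values in $[0,1]$ for which the underlying operator is trace-class.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $\Ai$ be the Airy function, and let
\begin{equation}\label{Airykernel}
K^{\Ai}(\xi,\eta)=\frac{\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)}{\xi-\eta}
=\int_0^{\infty}\Ai(\xi+s)\Ai(\eta+s)\,\dd s
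\end{equation}
be the Airy kernel \cite{TW}. For a weight $\s:\R\to[0,1]$ and for $x\in\R$, $t>0$,
consider the Fredholm determinant
\begin{equation}\label{def:Q}
Q_\s(x,t)=\det\left(1-\K^{\Ai}_{\s,x,t}\right),
\end{equation}
where $\K^{\Ai}_{\s,x,t}$ acts on $L^2(\R)$ and has the kernel
\[
\sqrt{\s(t^{-2/3}\xi+x/t)}\;K^{\Ai}(\xi,\eta)\,\sqrt{\s(t^{-2/3}\eta+x/t)}.
\]
This determinant is the mean of $\prod_j\bigl(1-\s(t^{-2/3}\zeta_j+x/t)\bigr)$ over the
points $\zeta_j$ of the Airy process. A step function $\s$ leads to the Tracy-Widom law
\cite{TW}, and $\s(r)=(1+\mathrm e^{-r})^{-1}$ to the narrow wedge solution of the
Kardar-Parisi-Zhang equation \cite{ACQ}. We work under the following hypotheses.

\begin{assumptions}\label{assumptions}
The function $\s:\R\to[0,1]$ is non-decreasing, and
$\int_{-\infty}^0|r|^{1/2}\s(r)\,\dd r<\infty$.
\end{assumptions}

\begin{remark}
Cafasso, Claeys, and Ruzza \cite{CCR} take $\s:\R\to[0,1]$ non-decreasing and piecewise
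smooth, with $r^2\s(r)\in L^2(-\infty,0)$. Such a weight satisfies Assumptions
\ref{assumptions}, by the Cauchy-Schwarz inequality. Our decay condition is exactly the
condition for $\K^{\Ai}_{\s,x,t}$ to have finite trace, because
$K^{\Ai}(\xi,\xi)\sim|\xi|^{1/2}/\pi$ as $\xi\to-\infty$.
\end{remark}

Our purpose is to give a simple proof of the main theorem of \cite{CCR}, which is
Theorem 1.3 there. We write $\dd\s$ for the Stieltjes measure of $\s$, atoms included.

\begin{theorem}\label{theorem:main}
Under Assumptions \ref{assumptions}, $Q_\s$ is positive, and
\begin{equation}\label{def:u}
u(x,t):=\pa_x^2\log Q_\s(x,t)+\frac{x}{2t}
\end{equation}
is a classical solution, on $x\in\R$, $t>0$, of the KdV equation
\begin{equation}\label{eq:KdV}
u_t+2uu_x+\tfrac16u_{xxx}=0.
\end{equation}
There is a function $\phi(z;x,t)$, entire in $z$, for which the trace formula
\begin{equation}\label{eq:trace}
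u(x,t)=\frac{x}{2t}-\frac1t\int_\R\phi^2(r;x,t)\,\dd\s(r)
\end{equation}
holds, and which solves the Lax pair
\begin{align}
\phi_{xx}&=(z-2u)\phi,\label{eq:Schrodinger}\\
\phi_t&=-\tfrac23(z+u)\phi_x+\tfrac13u_x\phi.\label{eq:evolution}
\end{align}
For fixed $x\in\R$, $t>0$, and $\delta>0$, it satisfies
\begin{equation}\label{eq:asymptotics}
\phi(z;x,t)\sim t^{1/6}\Ai\left(t^{2/3}z-xt^{-1/3}\right)
\qquad\mbox{as $z\to\infty$ with $|\arg z|<\pi-\delta$.}
\end{equation}
\end{theorem}

As in \cite{CCR}, inserting \eqref{eq:trace} in \eqref{eq:Schrodinger} gives the
integro-differential Painlev\'e II equation of Amir, Corwin, and Quastel \cite{ACQ}.

\begin{corollary}
Under Assumptions \ref{assumptions},
\[
\phi_{xx}(z;x,t)=\left(z-\frac xt+\frac2t\int_\R\phi^2(r;x,t)\,\dd\s(r)\right)\phi(z;x,t).
\]
\end{corollary}

\begin{remark}
The proof in \cite[Sections 2--4]{CCR} sets up a matrix Riemann-Hilbert (RH) problem and
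shows that its solution and the expansion at infinity can be differentiated in $x$ and
$t$. It then obtains \eqref{eq:KdV} as a compatibility condition and \eqref{eq:trace}
from a residue computation. The RH approach is pursued in \cite{CGRT}, under the weaker
decay condition $\s(r)=\OO(|r|^{-3/2-\epsilon})$. It also yields the small $t$
asymptotics in \cite{CCR}, which we do not discuss.

Parts of the theorem have other proofs. At fixed $t$, the pair
\eqref{eq:trace}--\eqref{eq:Schrodinger} is derived in \cite[Proposition 5.2]{ACQ} and
\cite{Krajenbrink} by commutator computations in the style of \cite{TW}. It is derived in
\cite{Bothner,BCT} from operator-valued RH problems, and \cite{BCT} also contains a time
evolution of modified KdV type. For sufficiently regular and decaying kernels,
\eqref{eq:KdV} is a reduction of the Kadomtsev-Petviashvili (KP) equation satisfied by a
larger family of determinants \cite{PS,QR,LeDoussal}; see \cite{DS} for a recent account.
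\end{remark}

\paragraph{Methodology.}
We define $\phi$ by the linear integral equation \eqref{eq:integral} and solve it by a
geometric series. This gives two identities for the resolvent kernel, from which
\eqref{eq:Schrodinger} follows directly. The main step is Lemma \ref{lemma:affine}, which
describes how $\phi$ responds to an affine deformation of the weight. For a translation,
the lemma is the trace formula. For the dilation centered at $z$, it produces a factor
$z-r$ that cancels the denominator of the resolvent kernel, and what remains is
\eqref{eq:evolution}. Finally, $\phi^2$ solves a linear equation whose coefficients do
not involve $z$, and integrating it against $\dd\s$ gives \eqref{eq:KdV}. The kernel is
thus differentiated only once in $x$ and never in $t$. No RH problem, KP equation,
compatibility condition, or approximation of $\s$ is needed.

Several ingredients are known. The argument for Lemma \ref{lemma:norm} is that of
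\cite[Remark 1.2]{CCR}. The identities of Proposition \ref{prop:resolvent} go back to
\cite{IIKS,TW}, and appear in the present setting in \cite[Theorem I]{CGRT}. Lemma
\ref{lemma:affine} is a weighted analogue of the endpoint variation formulas of
\cite{TW}; affine motions of endpoints also occur in \cite{ASvM}, and the translation of
$\s$ is used in \cite{ACQ,CCR}. The linear equation for $\phi^2$ comes from \cite{GGKM}.
What we believe to be new is the derivation of \eqref{eq:evolution} from the dilation
centered at $z$, and the resulting proof of the whole theorem under Assumptions
\ref{assumptions}.

\paragraph{Outline for the rest of the paper.}
Section \ref{sec:2} constructs $\phi$ and the resolvent kernel. Section \ref{sec:3}
proves \eqref{eq:trace}--\eqref{eq:evolution}, and Section \ref{sec:4} proves
\eqref{eq:KdV} and \eqref{eq:asymptotics}.

\section{Resolvent characterization of $Q_\s(x,t)$}\label{sec:2}

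Besides \eqref{Airykernel} and $\Ai''(\xi)=\xi\Ai(\xi)$, we use two classical facts about
the Airy function. First, $K^{\Ai}$ is the kernel of an orthogonal projection in
$L^2(\R)$, since the Airy transform is unitary \cite[Section 2]{BW}. Second, by
\cite[\S9.7]{DLMF}, $\Ai(\xi)=\OO(|\xi|^{-1/4})$ and $\Ai'(\xi)=\OO(|\xi|^{1/4})$ as
$\xi\to-\infty$, while
\begin{equation}\label{eq:Airyas}
\Ai(\xi)\sim\frac{\mathrm e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}},\qquad
\frac{\Ai'(\xi)}{\Ai(\xi)}\sim-\xi^{1/2}
\end{equation}
as $\xi\to\infty$, uniformly in each sector $|\arg\xi|\leq\pi-\delta$.

We usually suppress the dependence on $(x,t)$. Set
\[
\zeta(z)=t^{2/3}z-xt^{-1/3},\qquad a(z)=t^{1/6}\Ai(\zeta(z)),\qquad
K(z,w)=t^{2/3}K^{\Ai}(\zeta(z),\zeta(w)).
\]
Then $a_{xx}=(z-x/t)a$, and \eqref{Airykernel} becomes
\begin{equation}\label{eq:K}
K(z,w)=\int_{-\infty}^xa(z;y,t)a(w;y,t)\,\dd y,\qquad
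(z-w)K(z,w)=a_x(z)a(w)-a(z)a_x(w).
\end{equation}
By the Cauchy-Schwarz inequality, for $z,w\in\C$,
\begin{equation}\label{eq:n}
|K(z,w)|\leq n(z)n(w),\qquad
n(z)^2:=t^{2/3}\int_0^\infty|\Ai(\zeta(z)+s)|^2\,\dd s,
\end{equation}
and $n$ is locally bounded by \eqref{eq:Airyas}.

All estimates on the real line will use the majorant
\[
\rho(r)=(1+|r|)^{1/4}\quad\mbox{for $r\leq0$},\qquad
\rho(r)=(1+r)^{-1}\quad\mbox{for $r\geq0$}.
\]
Assumptions \ref{assumptions} imply that $\s(-\infty)=0$ and that
\begin{equation}\label{eq:rho}
\int_\R\rho^2(r)\s(r)\,\dd r<\infty,\qquad
\int_\R(1+|r|)\rho^2(r)\,\dd\s(r)<\infty,
\end{equation}
where the second bound follows from the first by Tonelli's theorem. In this section and
the next, constants are uniform for $(x,t)$ in compact subsets of $\R\times(0,\infty)$. We
call a function $f(r;x,t)$ of $r\in\R$ \emph{tame} if it is jointly continuous and
$\OO(\rho(r))$. The functions $a$, $a_x$, and $n$ are tame, by the Airy asymptotics and
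the formula $K^{\Ai}(\xi,\xi)=\Ai'(\xi)^2-\xi\Ai(\xi)^2$. Limits and derivatives under the
integral sign are justified throughout by \eqref{eq:rho} and dominated convergence.

Let $H$ be the real Hilbert space $L^2(\R,\s(r)\dd r)$. It does not depend on $(x,t)$ and
contains all tame functions. Write
\[
\langle f,g\rangle=\int_\R f(r)g(r)\s(r)\,\dd r,\qquad
(\K f)(z)=\langle K(z,\cdot),f\rangle.
\]
For $f\in H$, the function $\K f$ is entire, and \eqref{eq:n} gives
\begin{equation}\label{eq:Kf}
|(\K f)(z)|\leq n(z)\,\|n\|\,\|f\|,\qquad z\in\C.
\end{equation}
By \eqref{eq:K}, $\K$ is an integral of non-negative rank one operators, with trace
$\|n\|^2$. Hence it is non-negative, trace-class, and $C^1$ in $x$ for the trace norm,
with $\pa_x\K=a\langle a,\cdot\rangle$. The substitution $\xi=\zeta(r)$ in \eqref{def:Q}
shows that $Q_\s=\det(1-\K)$.

\begin{lemma}\label{lemma:norm}
For $(x,t)$ in a compact set, there is $\kappa\in(0,1)$ such that $\|\K\|\leq\kappa$. In
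particular $Q_\s>0$.
\end{lemma}

\begin{proof}
Let $f\in H$ be an eigenfunction with eigenvalue $\mu>0$, extended to an entire function
by $f=\mu^{-1}\K f$. Let $P$ be the orthogonal projection in $L^2(\R,\dd r)$ with kernel
$K$. Then $\s f\in L^2(\R,\dd r)$ and $\mu f=P(\s f)$, so $Pf=f$ and
\[
\mu\int_\R f^2\,\dd r=\int_\R f^2\s\,\dd r<\int_\R f^2\,\dd r.
\]
The inequality is strict because $\s<1$ near $-\infty$ and $f$ has isolated zeros. Thus
$\|\K\|<1$. Uniformity follows since $\K$ is continuous in $(x,t)$ for the
Hilbert-Schmidt norm.
\end{proof}

By the lemma and \eqref{eq:Kf}, $\K^mf=\OO(\kappa^m\rho)$ for tame $f$, and the kernel
$K_m(z,w)$ of $\K^m$ is $\OO(\kappa^m\rho(z)\rho(w))$ for real $z,w$. We may therefore
define
\[
L(z,w)=\sum_{m\geq1}K_m(z,w),\qquad
(Rf)(z)=\sum_{m\geq0}(\K^mf)(z)=f(z)+\langle L(z,\cdot),f\rangle.
\]
The resolvent kernel $L$ is symmetric, jointly continuous, and $\OO(\rho(z)\rho(w))$. The
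operator $R$ is the inverse of $1-\K$ on tame functions. We set
\[
\phi=Ra,\qquad q=\langle a,\phi\rangle.
\]
Thus $\phi$ is the tame solution of
\begin{equation}\label{eq:integral}
\phi(z)=a(z)+\int_\R K(z,r)\phi(r)\s(r)\,\dd r,
\end{equation}
and this equation extends it to an entire function of $z$. The variables $z,w$ remain
real until Section \ref{sec:4}.

\begin{proposition}\label{prop:resolvent}
The derivative $\phi_x$ exists and is tame, and
\begin{align}
\phi_x&=Ra_x+q\phi,\label{eq:phix}\\
L_x(z,w)&=\phi(z)\phi(w),\label{eq:Lx}\\
(z-w)L(z,w)&=\phi_x(z)\phi(w)-\phi(z)\phi_x(w).\label{eq:CD}
\end{align}
Moreover $\pa_x\log Q_\s=-q$, so that
\begin{equation}\label{eq:uq}
u=\frac{x}{2t}-q_x,\qquad q_x=\langle a_x,\phi\rangle+\langle a,\phi_x\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Let $D$ act on kernels either as $\pa_x$ or as multiplication by the difference of the two
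arguments. In both cases $D$ obeys the Leibniz rule on the product
$K(z,r_1)K(r_1,r_2)\cdots K(r_{m-1},w)$, whose integral is $K_m(z,w)$. In the second case
this is the identity $z-w=(z-r_1)+\dots+(r_{m-1}-w)$. By \eqref{eq:K}, $DK$ is a sum of
one or two terms $f(z)g(w)$ with $f,g$ tame. Such a term contributes
\[
\sum_{j+k=m-1}(\K^jf)(z)\,(\K^kg)(w)=\OO\left(m\kappa^m\rho(z)\rho(w)\right)
\]
to $DK_m$, and hence $(Rf)(z)(Rg)(w)$ to $DL$. This proves \eqref{eq:Lx}, as well as
\eqref{eq:CD} with $Ra_x$ in place of $\phi_x$. Differentiating
$\phi(z)=a(z)+\langle L(z,\cdot),a\rangle$ and using \eqref{eq:Lx} gives \eqref{eq:phix}.
Then \eqref{eq:CD} follows, because the two terms containing $q$ cancel. Finally, by
Jacobi's formula,
$\pa_x\log Q_\s=-\mathrm{Tr}\left[(1-\K)^{-1}\pa_x\K\right]=-\langle a,Ra\rangle=-q$.
\end{proof}

\section{Derivation of the Lax pair and of the trace formula}\label{sec:3}

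\subsection{The Schr\"odinger equation}

By $a_{xx}(r)=(r-x/t)a(r)$ and \eqref{eq:CD},
\begin{equation}\label{eq:Laxx}
L(z,r)a_{xx}(r)=\left(z-\frac xt\right)L(z,r)a(r)
-\bigl(\phi_x(z)\phi(r)-\phi(z)\phi_x(r)\bigr)a(r),
\end{equation}
which is $\OO(\rho^2(r))$ for fixed $z$. We can therefore differentiate \eqref{eq:phix},
written as $\phi_x=a_x+\langle L(z,\cdot),a_x\rangle+q\phi$, under the integral sign.
Using \eqref{eq:Lx}, \eqref{eq:Laxx}, and \eqref{eq:uq} in turn, we find
\begin{align*}
\phi_{xx}&=\Bigl[a_{xx}+\langle L(z,\cdot),a_{xx}\rangle\Bigr]
+\langle\phi,a_x\rangle\phi+q_x\phi+q\phi_x\\
&=\Bigl[\left(z-\tfrac xt\right)\phi-q\phi_x+\langle\phi_x,a\rangle\phi\Bigr]
+\langle\phi,a_x\rangle\phi+q_x\phi+q\phi_x\\
&=\left(z-\tfrac xt+2q_x\right)\phi=(z-2u)\phi.
\end{align*}
This is \eqref{eq:Schrodinger}.

\subsection{Affine deformations of the weight}

Fix $(x,t)$; the objects $\zeta,a,K,L,R,\phi$ refer to this point unless other arguments
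are shown. Given an affine function $v(r)=v_0+v_1r$ and a small real number $h$, put
\begin{equation}\label{eq:curve}
\beta(r)=r-hv(r),\qquad\lambda=1-hv_1,\qquad
x_h=\lambda^{1/2}(x+hv_0t),\qquad t_h=\lambda^{3/2}t.
\end{equation}
These are chosen so that $\zeta(r;x_h,t_h)=\zeta(\beta(r))$. Consequently
\[
a(r;x_h,t_h)=\lambda^{1/4}a(\beta(r)),\qquad
K(z,w;x_h,t_h)=\lambda K(\beta(z),\beta(w)).
\]
Define $\phi_h$ and $\s_h$ by
\[
\phi_h(\beta(r))=\lambda^{-1/4}\phi(r;x_h,t_h),\qquad\s_h(\beta(r))=\s(r).
\]
Since $\beta$ has slope $\lambda$, a change of variables turns \eqref{eq:integral} at
$(x_h,t_h)$ into
\begin{equation}\label{eq:integralh}
\phi_h(z)=a(z)+\int_\R K(z,r)\phi_h(r)\s_h(r)\,\dd r.
\end{equation}
This is \eqref{eq:integral} at the original point $(x,t)$, with only the weight changed.

\begin{lemma}\label{lemma:affine}
For every continuous function $g=\OO(\rho)$ that is independent of $h$,
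\[
\frac{\dd}{\dd h}\bigg|_{h=0}\int_\R g\,\phi_h\,\s_h\,\dd r
=\int_\R v\,(Rg)\,\phi\,\dd\s.
\]
\end{lemma}

\begin{proof}
The ratio $\rho(r)/\rho(s)$ is bounded above and below when
$|r-s|\leq\frac12(1+|s|)$. For small $h$ this covers all $r$ between $s$ and $\beta(s)$.
In particular $\phi_h=\OO(\rho)$ uniformly in $h$, and $\rho^2\s_h$ is integrable, so the
integrals below converge absolutely.

Let $G=Rg$, so that $g=G-\K G$. By the symmetry of $K$ and \eqref{eq:integralh},
\[
\int_\R g\,\phi_h\,\s_h\,\dd r
=\int_\R G\,\phi_h\,\s_h\,\dd r-\int_\R G\,(\phi_h-a)\,\s\,\dd r.
\]
Also $\langle G,a\rangle=\langle g,\phi\rangle$, by the symmetry of $R$. For almost every
$r$, the numbers $\s(r)$ and $\s_h(r)$ are the $\dd\s$-measures of $\{s:s<r\}$ and
$\{s:\beta(s)<r\}$. Fubini's theorem therefore gives
\[
\int_\R g\,\phi_h\,\s_h\,\dd r-\int_\R g\,\phi\,\s\,\dd r
=\int_\R G\,\phi_h\,(\s_h-\s)\,\dd r
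=\int_\R\left(\int_{s-hv(s)}^{s}G\,\phi_h\,\dd r\right)\dd\s(s).
\]
After division by $h$, the inner integral is $\OO((1+|s|)\rho^2(s))$ and tends to
$v(s)G(s)\phi(s)$, by joint continuity. We conclude by \eqref{eq:rho} and dominated
convergence.
\end{proof}

\subsection{Translations and the trace formula}

Take $v=1$ and $g=a$. Then $(x_h,t_h)=(x+ht,t)$ and
$\int_\R a\,\phi_h\,\s_h\,\dd r=q(x+ht,t)$. Lemma \ref{lemma:affine} and \eqref{eq:uq} give
\begin{equation}\label{eq:W}
W:=\int_\R\phi^2\,\dd\s=tq_x=\frac x2-tu,
\end{equation}
which is \eqref{eq:trace}. Since $\phi$ and $\phi_x$ are tame, $u_x$ exists and is
continuous, and
\begin{equation}\label{eq:Wx}
W_x=2\int_\R\phi\,\phi_x\,\dd\s=\frac12-tu_x.
\end{equation}

\subsection{Dilations and the evolution equation}

Fix $z$, and take $v(r)=z-r$ and $g=K(z,\cdot)$. Then $Rg=L(z,\cdot)$, $\lambda=1+h$, and
$\beta(z)=z$. By \eqref{eq:integralh},
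\[
\int_\R g\,\phi_h\,\s_h\,\dd r=(1+h)^{-1/4}\phi(z;x_h,t_h)-a(z).
\]
Lemma \ref{lemma:affine} and \eqref{eq:CD} now give
\[
\frac{\dd}{\dd h}\bigg|_{h=0}(1+h)^{-1/4}\phi(z;x_h,t_h)
=\int_\R(z-r)L(z,r)\phi(r)\,\dd\s(r)
=W\phi_x(z)-\tfrac12W_x\phi(z).
\]
By \eqref{eq:curve}, the curve $(x_h,t_h)$ has velocity $(\frac x2+tz,\frac32t)$ at $h=0$.
As $\phi_x$ is jointly continuous, we have
$\phi(z;x_h,t_h)-\phi(z;x,t_h)=h(\frac x2+tz)\phi_x+o(h)$. Hence $\phi_t$ exists, and by
\eqref{eq:W} and \eqref{eq:Wx} the last display reads
\[
\tfrac32t\phi_t+\left(\tfrac x2+tz\right)\phi_x-\tfrac14\phi
=\left(\tfrac x2-tu\right)\phi_x-\left(\tfrac14-\tfrac t2u_x\right)\phi.
\]
This is \eqref{eq:evolution}.

\section{Derivation of the KdV equation and of the large $z$ asymptotics}\label{sec:4}

\subsection{The KdV equation}

Let $S=\phi^2(r;x,t)$ with $r\in\R$. Equations \eqref{eq:Schrodinger} and
\eqref{eq:evolution} give
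\[
S_{xx}=2\phi_x^2+2(r-2u)S,\qquad
S_{xxx}=4(r-2u)S_x-4u_xS,\qquad
S_t=-\tfrac23(r+u)S_x+\tfrac23u_xS.
\]
The last two identities combine into
\[
S_t+2uS_x+\tfrac16S_{xxx}=0,
\]
whose coefficients do not depend on $r$. Since $\phi$ and $\phi_x$ are tame, all the
derivatives displayed are continuous and $\OO((1+|r|)\rho^2(r))$, locally uniformly in
$(x,t)$. By \eqref{eq:rho}, $W=\int_\R S\,\dd\s$ has the corresponding continuous
derivatives and solves the same linear equation. Substituting $W=\frac x2-tu$, we obtain
\[
0=W_t+2uW_x+\tfrac16W_{xxx}=-t\left(u_t+2uu_x+\tfrac16u_{xxx}\right),
\]
which is \eqref{eq:KdV}.

\subsection{Complex values of $z$}

The functions $\phi=a+\K\phi$ and $\phi_x=a_x+qa+\K\phi_x$ are entire in $z$ and jointly
continuous in $(z,x,t)$. Hence \eqref{eq:Schrodinger} and \eqref{eq:evolution}, integrated
in $x$ and $t$ respectively, extend to all $z\in\C$ by the identity theorem.

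Now fix $x$, $t$, and $\delta\in(0,\pi)$, and let $z$ be large with
$|\arg z|<\pi-\delta$. For every $s\geq0$, the point $\xi=\zeta(z)+s$ satisfies
$|\arg\xi|\leq\pi-\delta/2$ and $|\xi|\geq|\zeta(z)|\sin(\delta/2)$. By
\eqref{eq:Airyas}, there is $c>0$ such that
\[
\pa_s\log|\Ai(\zeta(z)+s)|=\mathrm{Re}\,\frac{\Ai'(\xi)}{\Ai(\xi)}\leq-c|z|^{1/2}.
\]
Thus $|\Ai(\zeta(z)+s)|\leq\mathrm e^{-cs|z|^{1/2}}|\Ai(\zeta(z))|$, and \eqref{eq:n} gives
$n(z)=\OO(|z|^{-1/4}|a(z)|)$. By \eqref{eq:integral} and \eqref{eq:Kf},
\[
\phi(z)=a(z)+\OO(n(z))=a(z)\left(1+\OO(|z|^{-1/4})\right).
\]
This proves \eqref{eq:asymptotics} and completes the proof of Theorem
\ref{theorem:main}. \qed

\end{document}
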